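\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\restr}{\restriction}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{noname}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{noname}
\newtheorem*{nonamethm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The initial segments of the transducer degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transducer degrees compare infinite words by finite-state
transformations. Endrullis, Grabmayer, Hendriks and Zantema asked whether every
finite distributive lattice embeds in them. We show that their initial segments
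are, up to isomorphism, exactly the locally countable partial orders with least
element and size at most the continuum. We also show that their
$\forall\exists$-theory is decidable and their $\forall\exists\forall$-theory is
not.
\end{abstract}

\maketitle

\section{Introduction}

A finite-state transducer reads an infinite word one letter at a time, and at
each step changes its state and prints a finite word. Ordering infinite words
by the existence of such a transformation gives the partial order $\cD$ of
\emph{transducer degrees}. Its systematic study was begun by Endrullis,
Hendriks and Klop~\cite{EHK11}, who showed that $\cD$ has an atom, is not
well-founded, and contains an upper bound for every countable set.

Much of the later work asks which theorems about the Turing degrees survive in
this setting. Endrullis, Grabmayer, Hendriks and
Zantema~\cite[Section~1]{EGHZ15} asked whether every finite distributive
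lattice embeds in $\cD$, whether the diamond and the three-element chain occur
with no intermediate degrees, and when two degrees have a supremum. The known
initial segments come from words $10^{f(0)}10^{f(1)}\cdots$ for particular
functions $f$. Polynomials give infinitely many atoms~\cite{EKKS18}, and
Kaufmann found a diamond~\cite{Ka21a} and classified the degrees below the one
given by $f(n)=n^3$~\cite{Ka21b}. Endrullis, Klop and Bakhshi~\cite{EKB20}
showed that some pairs have no supremum, and collected further open problems.
\smallskip

In this paper, we determine all initial segments of $\cD$ up to isomorphism.
Here an \emph{initial segment} is a nonempty downward closed set, and a partial
order is \emph{locally countable} if each element has countably many
predecessors.

\begin{theorem}[Main Theorem]\label{thm:main}
A partial order is isomorphic to an initial segment of $\cD$ if and only if it
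has a least element, is locally countable, and has size at most $2^{\aleph_0}$.
\end{theorem}

Thus every finite lattice, distributive or not, is an initial segment, and so
is the rational unit interval. The principal ideals of $\cD$ are exactly the
countable partial orders with least and greatest element. For comparison, the
analogous characterization of ideals of the Turing degrees, by upper
semilattices, holds up to size $\aleph_1$~\cite{AS86} and can fail at the
continuum~\cite{GS83}. Theorem~\ref{thm:main} is proved in ZFC.

Our second theorem answers the question about suprema.

\begin{theorem}\label{thm:upper}
Let $\mathbf a_1,\dots,\mathbf a_k$ be degrees, $k\ge1$, and let $Y$ and $Z$ be
countable sets of degrees such that no member of $Y$ is below any $\mathbf a_i$.
Then $\mathbf a_1,\dots,\mathbf a_k$ have an upper bound that is not in $Z$ and
is above no member of $Y$. In particular, two degrees have a supremum only if
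they are comparable.
\end{theorem}

Together, these results locate the boundary of decidability.

\begin{theorem}\label{thm:frag}
The $\forall\exists$-theory of $(\cD,\le)$ is decidable, and its
$\forall\exists\forall$-theory is undecidable.
\end{theorem}

The method for Theorem~\ref{thm:main} comes from the embedding of countable
distributive lattices in the Ziegler degrees by Downey, Lempp and
Scott~\cite{DLS26}, which builds on~\cite{JLS,La68,Sp56}. They force with
\emph{very uniform} trees, on which a splitting found once can be copied across
a whole level. They also reduce every splitting to a \emph{minimal} one, whose
position tells which lattice element is being computed. We use both ideas. Our
trees must use the same blocks at every level, so that a finite automaton can
pass between a tree and a subtree.

The lattice representations of those papers are replaced by a different device.
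The word assigned to $p$ interleaves the words assigned to the elements below
$p$, at independently varying speeds. A minimal splitting is then a change in
two adjacent letters. If a transducer notices such a change, we can make its
output ultimately periodic or make it recover the entire input. If it notices
none, its responses to the different lower words commute, and so it can follow
at most one of them. Finally, as in the work of Ershov and Palyutin on the
many-one degrees~\cite{Er75,Pa75}, we reach the continuum by an extension
theorem that can be iterated.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:frag} derives
Theorem~\ref{thm:frag} from the other two theorems. These are proved in
Sections~\ref{sec:upper} and~\ref{sec:embed}.

\section{Notation}\label{sec:notation}

Alphabets are finite and nonempty. From now on, a \emph{word} is finite and a
\emph{stream} is an element of some $A^\omega$. We write $x\restr\ell$ for the
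prefix of $x$ of length $\ell$. A \emph{factor} is a finite block of consecutive
letters. A map $A\to B^*$ is identified with the morphism that it induces on
words and streams.

\begin{defn}
A \emph{transducer} $T$ has a finite set $S$ of states and an initial state. To
each state $s$ and input letter $a$, it assigns a next state $s\cdot a$ and an
output word, possibly empty. We write $T(x)$ for the concatenation of the
outputs on input $x$. For streams $x$ and $y$, we let $y\le x$ if $y=T(x)$ for
some $T$. This is a preorder, with equivalence relation $\equiv$ and quotient
$\cD$.
\end{defn}

The following facts are elementary and will be used without comment.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item The ultimately periodic streams form the least degree $\mathbf 0$.
\item $\cD$ is locally countable and has size at most $2^{\aleph_0}$. Each degree
contains only countably many streams over any given alphabet.
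\item $wx\equiv x$ for every word $w$.
\item If $h:A\to B^+$ and $h(a)$ is never a prefix of $h(a')$ for $a\neq a'$,
then $h(x)\equiv x$ for all $x\in A^\omega$.
\end{enumerate}
\end{prop}

We regard $A^*$ as a subset of the free group on $A$. Recall that the
centralizer of a nontrivial element of a free group is cyclic, and that pairwise
commuting words are powers of a single word. Also, if $\gamma^n\in A^*$ for some
$n\ge1$, then $\gamma\in A^*$: write $\gamma$ as a conjugate of a cyclically
reduced word.

\section{Fragments of the theory of $\cD$}\label{sec:frag}

\begin{nonamethm}[Theorem~\ref{thm:frag}]
The $\forall\exists$-theory of $(\cD,\le)$ is decidable, and its
$\forall\exists\forall$-theory is undecidable.
\end{nonamethm}

The decision procedure is modeled on that of Lerman and Shore for the Turing
degrees (see~\cite{Le83}). The undecidability proof is a transfer argument in
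the style of Nies~\cite{Ni96}, starting from a classical result.

\begin{theorem}[{Kalm\'ar/Sur\'anyi \cite{KS47}}]\label{thm:KS}
It is undecidable whether an $\exists\forall$-sentence with a single binary
relation symbol is logically valid.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:frag}]
Let $\varphi$ be quantifier-free. We claim that
$\forall\bar x\,\exists\bar y\,\varphi$ holds in $\cD$ if and only if the
following decidable condition holds. For every partial order $P=\{0\}\cup\bar a$
with least element $0$, there is a partial order $Q=P\cup\bar b$ with least
element $0$ such that $P$ is an initial segment of $Q$ and
$Q\models\varphi(\bar a,\bar b)$.

For necessity, realize $P$ as an initial segment of $\cD$ by
Theorem~\ref{thm:main}, and let $\bar b$ be witnesses in $\cD$. For sufficiency,
let $\bar a$ be degrees, let $P=\{\mathbf0\}\cup\bar a$, and take $Q$ as in the
condition. We place the elements $c$ of $Q\setminus P$ in $\cD$ one at a time,
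in an order extending that of $Q$. Then $c$ is below no element placed earlier.
Apply Theorem~\ref{thm:upper} to the degrees of the predecessors of $c$, with
$Y$ the set of the other degrees placed so far and $Z$ the downward closure of
all degrees placed so far. This gives a suitable degree for $c$.

For undecidability, use parameters $o,v,l,r,e^+,e^-$ to define $V(a)$ by
$o<a<v$, and $E^\pm(a,b)$ by
\[
\exists a',b',c\;(a<a'<l\ \wedge\ b<b'<r\ \wedge\ a'<c\ \wedge\ b'<c\ \wedge\ c<e^\pm).
\]
Let $\kappa$ be the $\forall\exists$-formula saying that $V$ is nonempty and that
$E^+$ and $E^-$ are complementary on $V$.

Every countable structure $(V,E)$ arises in this way, with $E=E^+$. To see this,
form a partial order with least element $o$ and with the members of $V$ as
atoms. Put elements $a^L$ and $a^R$ above each $a\in V$, and an element $c_{ab}$
above $a^L$ and $b^R$. Put $v$ above all $a$, put $l$ above all $a^L$, and put
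$r$ above all $a^R$. Put $e^+$ above those $c_{ab}$ with $E(a,b)$, and $e^-$
above the remaining $c_{ab}$. Now realize this order as an initial segment.

Given an $\exists\forall$-sentence $\theta$ in negation normal form, relativize
it to $V$, replace its negative literals $\neg E$ by $\neg E^+$, and replace its
positive literals $E$ by $\neg E^-$. The result $\theta^*$ is again
$\exists\forall$. The universal closure of $\kappa\to\theta^*$ is
$\forall\exists\forall$, and by the L\"owenheim--Skolem theorem it holds in $\cD$
exactly when $\theta$ is valid. Theorem~\ref{thm:KS} applies.
\end{proof}

\section{An upper bound theorem for the transducer degrees}\label{sec:upper}

In this section, we build an upper bound by interleaving. The argument
resembles Spector's construction of exact pairs~\cite{Sp56}.

\begin{nonamethm}[Theorem~\ref{thm:upper}]
If $Y$ and $Z$ are countable and no member of $Y$ is below any of
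$\mathbf a_1,\dots,\mathbf a_k$, then these degrees have an upper bound that is
not in $Z$ and is above no member of $Y$. In particular, two degrees have a
supremum only if they are comparable.
\end{nonamethm}

\begin{proof}
The second statement follows from the first by putting the supposed supremum of
two incomparable degrees into $Y$.

Choose $x_i\in\mathbf a_i$ over pairwise disjoint alphabets. Let $A$ consist of
these alphabets and two \emph{spare} letters. A \emph{condition} is a word
$w\in A^*$ whose letters from the $i$th alphabet spell a prefix of $x_i$,
together with a division of the rest of each $x_i$ into nonempty finite blocks.
A \emph{round} is a word $v_1\cdots v_kf$, where $v_i$ consists of the next one
or more blocks of $x_i$ and $f$ is a spare letter. A \emph{continuation} is $w$
followed by finitely many successive rounds. We extend conditions by replacing
$w$ with a continuation and by merging consecutive blocks. Both operations only
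shrink the set of continuations. The words $w$ will converge to the desired
stream $b$.

\subsubsection*{Construction}
Start with the empty word and blocks of length one.

At each odd stage, add a round. Choose its spare letter so that $b$ differs from
the next stream over $A$ whose degree is in $Z$, if there is one.

At each even stage, treat the next pair $(T,y)$, where $y$ ranges over
representatives of the members of $Y$. By Ramsey's theorem, after adding a round
and merging blocks, we may assume that all blocks of $x_i$ induce the same
idempotent map $e_i$ on the states of $T$. Then pass to a continuation $w'$ such
that either $T(w')$ is not a prefix of $y$, or no continuation extending $w'$
has a longer output. This ensures $T(b)\ne y$.

\subsubsection*{Verification}
Erasing letters shows that $x_i\le b$, so we need only prove that $w'$ exists.
Suppose that it does not. Then every continuation has a prefix of $y$ as output,
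and can be followed by infinitely many rounds so that the total output is $y$.
Note that $y$ is not ultimately periodic, since $y\not\le x_1$.

Let $s$ be a state in which some continuation ends. In a round beginning in $s$,
the state after each block of $v_i$ is $s_i=s\cdot e_1\cdots e_i$. Only finitely
many blocks of $x_i$ give nonempty output from $s_i$. Otherwise, reading blocks
of $x_i$ forever would produce an infinite output, necessarily $y$, and we would
have $y\le x_i$. After one long round we may therefore assume that no block
gives output from the corresponding $s_i$, for any such $s$. Now lengthening the
$v_i$ in a round changes neither its output nor its final state.

Fix a continuation with at least one round, ending in a state $s$. By
lengthening its last round, we can reach any sufficiently late tuple of blocks
with the same output and the same state. Do this for two such tuples. In each
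case append a round, so that the two rounds end at the same blocks and with the
same spare letter $f$. The two resulting continuations end in the same state and
admit the same further rounds. Their outputs $o$ and $o'$ therefore satisfy
$y=oz=o'z$ for some stream $z$. Since $y$ is not ultimately periodic, $o=o'$.

Thus the output and final state of a sufficiently late round depend only on its
initial state and its spare letter. Take an infinite sequence of rounds with
output $y$. It has an arbitrarily late stretch of rounds that begins and ends in
the same state and has nonempty output. Repeating the spare letters of this
stretch forever produces an ultimately periodic infinite output, which must be
$y$. This is a contradiction.
\end{proof}

\section{Embedding all locally countable partial orders with least element}
\label{sec:embed}

\begin{nonamethm}[Theorem~\ref{thm:main}]
A partial order is isomorphic to an initial segment of $\cD$ if and only if it
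has a least element, is locally countable, and has size at most $2^{\aleph_0}$.
\end{nonamethm}

Necessity follows from Proposition~\ref{prop:basic}. For sufficiency, we add
countably many elements at a time, using streams of a special kind.

\subsection{Definitions}

For a stream $y$, let $y^{[N]}$ be the stream whose letters are the successive
blocks of $y$ of length $N$. Let $B_N(y)$ be the set of these blocks. We identify
$(y^{[M]})^{[N]}$ with $y^{[MN]}$.

\begin{defn}\label{def:tame}
A stream $y$ is \emph{tame} if the following hold.
\begin{enumerate}[(T1)]
\item For every $\ell$, there is $N\ge\ell$ such that all members of $B_N(y)$
begin with $y\restr\ell$.
\item For every $\varepsilon>0$, there is $N$ with
$|B_N(y)|\le2^{\varepsilon N}$.
\item For every $M$ and every homomorphism $\varphi$ from $B_M(y)^*$ to a finite
group, there is $N$ such that $\varphi$ is trivial on $B_N(y^{[M]})$.
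\end{enumerate}
\end{defn}

In each clause, $N$ can be replaced by any of its multiples. Hence $y^{[M]}$ is
tame whenever $y$ is. Constant streams are tame. Clause (T1) says that $y$ is a
Toeplitz word~\cite{JK69}, and it implies that every factor of $y$ occurs with
bounded gaps.

Fix a locally countable partial order with least element $0$. Suppose that it is
divided into an initial segment of \emph{old} elements and a countable set of
\emph{new} elements. Suppose also that each old $j$ has been assigned a tame
stream $y_j$, with $y_0$ constant. Write $q\prec p$ if $q<p$ and $p$ is new. Our
goal is the following extension theorem.

\begin{theorem}\label{thm:ext}
Let $Z$ be a set of fewer than $2^{\aleph_0}$ degrees. There are tame streams
$y_p$, for new $p$, such that:
\begin{enumerate}
\item\label{ext1} $y_q\le y_p$ whenever $q\prec p$;
\item\label{ext2} if $p$ is new and $y\le y_p$, then $y\equiv y_q$ for some new
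$q\le p$, or $y\le y_j$ for some old $j<p$;
\item\label{ext3} the degrees of the $y_p$, for new $p$, are distinct and not
in $Z$.
\end{enumerate}
\end{theorem}

The finite approximations to these streams are as follows.

\begin{defn}\label{def:system}
A \emph{system} $\cS$ on a finite set $F$ of elements consists of an integer
$n_{pq}\ge1$ for all $q\prec p$ in $F$, and a stream $z_j$ of the form
$y_j^{[M]}$ for each old $j\in F$. It determines alphabets $X_p$ for $p\in F$.
For old $j$, let $X_j$ be the set of letters occurring in $z_j$. For new $p$, let
\[
X_p=\{0,1\}\times\prod_{q\prec p}\bigl(X_q^{n_{pq}}\cup X_q^{n_{pq}+1}\bigr),
\]
where, here and below, $q$ ranges over $F$. The first coordinate of a letter is
its \emph{bit}. Projection to the $q$th coordinate gives a morphism
$\pi_{pq}:X_p^*\to X_q^*$.

A \emph{solution} is a family $x=(x_p)_{p\in F}$ with $x_p\in X_p^\omega$ such
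that $x_j=z_j$ for old $j$, and $\pi_{pq}(x_p)=x_q$ for $q\prec p$.
\end{defn}

We do not require $\pi_{qr}\pi_{pq}=\pi_{pr}$. Thus $x_p$ may read the same
stream $x_r$ at several unrelated positions.

For new $p$, the \emph{data} of $u\in X_p^*$ are the words $\pi_{pq}(u)$. Its
\emph{pattern} records, letter by letter, the bit and the length of each
coordinate. A word is determined by its pattern and data, and any pattern can be
combined with any data of matching lengths. In particular:
\begin{equation}\label{eq:R}
\parbox{0.84\textwidth}{Words $w_q\in X_q^*$ are the data of some $u\in X_p^N$ if
and only if $n_{pq}N\le|w_q|\le(n_{pq}+1)N$ for all $q\prec p$. In that case, the
bits of $u$ can be chosen freely.}
\end{equation}
Similarly, a solution is obtained by choosing an arbitrary infinite pattern for
each new $p$. The solutions form a nonempty compact set.

\begin{defn}
For new $p$, two words $u,u'\in X_p^*$ are \emph{equivalent}, written $u\sim u'$,
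if they have the same length and the same data. For old $j$, equivalence is
equality.

For old $j$, a word over $X_j$ is \emph{legal} if it is a factor of $z_j$. For
new $p$, a word over $X_p$ is \emph{legal} if all of its data are legal.
\end{defn}

The relation $\sim$ is a congruence and preserves legality. Factors of legal
words are legal, and so are the factors of $x_p$ for any solution $x$. The next
lemma gives a converse.

\begin{lemma}\label{lem:rich}
For every $\ell$, there is a solution $x$ such that, for every $p\in F$, each
legal word over $X_p$ of length at most $\ell$ occurs in $x_p$ with bounded gaps.
\end{lemma}

\begin{proof}
Working downward in $F$, choose integers with
\begin{equation}\label{eq:ell}
\ell_p\ge\ell,\qquad\text{and}\qquad \ell_q\ge(n_{pq}+1)\ell_p\ \text{ for }q\prec p.
\end{equation}
We obtain the conclusion with $\ell_p$ in place of $\ell$, working upward. For
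old $p$ it follows from (T1).

Let $p$ be new. Choose $B$ such that, for all $q\prec p$, each legal word of
length at most $\ell_q$ has an occurrence in $x_q$ starting within any $B$
consecutive positions. Suppose that $\pi_{pq}(w)$ is a prefix of $x_q$ for all
$q\prec p$, and let $u$ be legal with $|u|\le\ell_p$. For $v\in X_p^B$, the
length of $\pi_{pq}(v)$ can take any of $B+1$ consecutive values, independently
for each $q$. So we can choose $v$ such that every $\pi_{pq}(wvu)$ is a prefix of
$x_q$. Build $x_p$ by repeating this step, cycling through the finitely many $u$.
\end{proof}

The following lemma takes the place of the minimal splitting lemma
of~\cite{DLS26}.

\begin{lemma}\label{lem:minsplit}
Any two equivalent words are connected by finitely many steps, each of which
replaces a factor of length at most two by an equivalent word.
\end{lemma}

\begin{proof}
For each $q$, the two words have the same number of letters whose $q$th
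coordinate has length $n_{pq}+1$. So one pattern can be turned into the other by
changing single bits and by exchanging the lengths of the $q$th coordinates of
two adjacent letters. Make these changes while keeping the data fixed.
\end{proof}

We also need to know what happens when there are no splittings.

\begin{lemma}\label{lem:product}
Let $p$ be new, and let $\psi$ be a homomorphism from $X_p^*$ to a group $\Gamma$
that is constant on equivalence classes. Then there are $\gamma\in\Gamma$ and
homomorphisms $\psi_q:X_q^*\to\Gamma$ such that
\[
\psi(u)=\gamma^{|u|}\prod_{q\prec p}\psi_q(\pi_{pq}(u)).
\]
Moreover, $\gamma$ commutes with all values of all $\psi_q$, and the values of
$\psi_q$ commute with those of $\psi_r$ for $q\ne r$.
\end{lemma}

\begin{proof}
Let $W=\mathbb N\times\prod_{q\prec p}X_q^*$, and let $C\subseteq W$ be the
submonoid described by the inequalities in~\eqref{eq:R}. Then $\psi$ induces a
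homomorphism on $C$, which we also call $\psi$. It suffices to extend it to the
direct product $W$.

Choose $b\in C$ with first coordinate $2$ and with $q$th coordinate of length
$2n_{pq}+1$ for each $q$. For any $a\in W$, both $b^La$ and $ab^L$ lie in $C$
once $L$ is large. Put $\psi'(a)=\psi(b)^{-L}\psi(b^La)$. This does not depend on
the large number $L$, and it agrees with $\psi$ on $C$. Evaluating
$\psi(b^Lab^L)$ in two ways gives $\psi(ab^L)=\psi'(a)\psi(b)^L$. Hence, for
large $L$,
\[
\psi(b)^L\psi'(aa')\psi(b)^L=\psi(b^Laa'b^L)=\psi(b^La)\psi(a'b^L)
=\psi(b)^L\psi'(a)\psi'(a')\psi(b)^L .
\]
So $\psi'$ is a homomorphism.
\end{proof}

\subsection{The forcing partial order}

Our conditions will be finite chains of refinements, in the following sense.
Primes mark the objects belonging to $\cS'$.

\begin{defn}\label{def:refine}
Let $\cS$ and $\cS'$ be systems on $F$ and $F'\supseteq F$. A \emph{refinement}
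$\sigma:\cS'\to\cS$ consists of integers $N_p\ge1$ and injective maps
$\sigma_p:X'_p\to X_p^{N_p}$, for $p\in F$, such that:
\begin{enumerate}
\item $\pi_{pq}\sigma_p=\sigma_q\pi'_{pq}$ for all $q\prec p$ in $F$;
\item for old $j\in F$, we have $z'_j=z_j^{[N_j]}$, and $\sigma_j$ is the
inclusion map.
\end{enumerate}
Unless we say otherwise, $F'=F$.
\end{defn}

A composite of refinements is a refinement. A refinement takes solutions to
solutions, legal words to legal words, and equivalent words to equivalent words.
Since $\sigma_p$ is injective and has constant length, it preserves the degree of
every stream.

We will often alter a refinement at a single element.

\begin{lemma}\label{lem:modify}
Let $\sigma:\cS'\to\cS$ be a refinement and let $p\in F$ be new. Suppose that
$\sigma_p^*$ is injective and that $\sigma^*_p(\xi)\sim\sigma_p(\xi)$ for all
$\xi\in X'_p$. Then $\sigma^*_p$ is part of a refinement $\sigma^*:\cS'\to\cS$.
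\end{lemma}

\begin{proof}
Keep $\sigma_r$ for $r\not\ge p$. For $r>p$, in increasing order, let
$\sigma_r^*(\xi)$ have the pattern of $\sigma_r(\xi)$ and the data
$\sigma^*_q(\pi'_{rq}(\xi))$. Only injectivity needs checking. If
$\sigma_r^*(\xi)=\sigma_r^*(\xi')$, then $\pi'_{rq}(\xi)=\pi'_{rq}(\xi')$ for all
$q\prec r$ in $F$. So $\sigma_r(\xi)$ and $\sigma_r(\xi')$ have the same data as
well as the same pattern, and $\xi=\xi'$.
\end{proof}

\subsection{Four propositions}

Throughout this subsection, $\cS$ is an arbitrary system on $F$. The first
proposition supplies refinements and lets us enlarge $F$.

\begin{prop}\label{prop1}
Let $F'\supseteq F$ be finite, let $x$ be a solution of $\cS$, and let
$\ell,m\ge1$ and $\varepsilon>0$. There are a system $\cS'$ on $F'$ and a
refinement $\sigma:\cS'\to\cS$ such that, for all $p\in F$:
\begin{enumerate}[(a)]
\item $m$ divides $N_p$;
\item every word $\sigma_p(\xi)$, for $\xi\in X'_p$, begins with $x_p\restr\ell$;
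\item $|X'_p|\le2^{\varepsilon N_p}$;
\item if $w\sim\sigma_p(v)$ for some $v\in(X'_p)^*$, then every factor of $w$ of
length at most $\ell$ is legal.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\varepsilon\le1/2$. Choose numbers $\ell_p$ as in~\eqref{eq:ell}.
Choose positive integers $\rho_p$, for $p\in F$, with $\rho_j=1$ for old $j$ and
$\rho_p\ge3\rho_q$ for $q\prec p$. For $q\prec p$ in $F$, put
$n'_{pq}=\lfloor(n_{pq}+\frac12)\rho_p/\rho_q\rfloor$. Since $\rho_q<\rho_p/2$,
\begin{equation}\label{eq:slack}
n_{pq}\rho_p+1\le n'_{pq}\rho_q<(n'_{pq}+1)\rho_q\le(n_{pq}+1)\rho_p-1.
\end{equation}
For the other pairs $q\prec p$ in $F'$, put $n'_{pq}=1$. For old
$j\in F'\setminus F$, put $z'_j=y_j$. It remains to choose a number $M$; we then
put $N_p=\rho_pM$ for $p\in F$, and $z'_j=z_j^{[M]}$ for old $j\in F$.

For new $p\in F'$, we have
\[
\log_2|X'_p|\le1+\sum_{q\prec p,\ q\in F'}\bigl(1+(n'_{pq}+1)\log_2|X'_q|\bigr).
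\]
So there is $K\ge1$, independent of $M$ and $\eta$, with the following property.
If $|X'_j|\le2^{\eta M}$ for all old $j\in F$, then
$\log_2|X'_p|\le K(1+\eta M)$ for all $p\in F'$. Let $\eta=\varepsilon/2K$. By
(T1) and (T2), we can choose a multiple $M$ of $m$, larger than $2K/\varepsilon$
and than every $2\ell_p$, such that for all old $j\in F$ we have
$|X'_j|\le2^{\eta M}$ and every member of $X'_j$ begins with $z_j\restr\ell_j$.
This gives (a) and (c).

We define $\sigma_p$ by recursion on $p$, so that (b) holds with $\ell_p$ in
place of $\ell$. The old elements have been dealt with. Let $p$ be new, let
$\xi\in X'_p$, and put $U=x_p\restr\ell_p$. For $q\prec p$ in $F$, the word
$\sigma_q(\pi'_{pq}(\xi))$ begins with $x_q\restr\ell_q$, so it has the form
$\pi_{pq}(U)w_q$. Write $n=n_{pq}$. By~\eqref{eq:slack}, its length lies between
$nN_p+M$ and $(n+1)N_p-M$. Since $n\ell_p\le|\pi_{pq}(U)|\le(n+1)\ell_p$ and
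$M\ge\ell_p$, we get
\[
n(N_p-\ell_p)\le|w_q|\le(n+1)(N_p-\ell_p).
\]
By~\eqref{eq:R}, there is a word $v_\xi$ of length $N_p-\ell_p$ with data $w_q$.
Since $|X'_p|\le2^{N_p/2}\le2^{N_p-\ell_p}$, we can give the words $v_\xi$
distinct sequences of bits. Put $\sigma_p(\xi)=Uv_\xi$.

We prove (d), again with $\ell_p$ in place of $\ell$, by induction. For old $j$,
a factor of $\sigma_j(v)$ of length at most $\ell_j$ is a factor of
$\sigma_j(\alpha)(z_j\restr\ell_j)$ for some $\alpha\in X'_j$. This word occurs
in $z_j$, because $\alpha$ occurs in $z'_j$ and is followed there by another
block. For new $p$, let $u$ be a factor of $w$ with $|u|\le\ell_p$. Then
$\pi_{pq}(u)$ is a factor of $\sigma_q(\pi'_{pq}(v))$ of length at most $\ell_q$,
and so is legal.
\end{proof}

We record two consequences. First, by Lemma~\ref{lem:rich} and (b), every legal
word is a factor of a prefix $U$ of some $x_p$, where $x$ is a solution, and
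for every such $U$ there is a refinement in which all $\sigma_p(\xi)$ begin with
$U$. We say that such a refinement \emph{has prefix $U$}. In that case,
\begin{equation}\label{eq:return}
\sigma_p(\xi)U\text{ is legal whenever the letter }\xi\in X'_p\text{ is legal},
\end{equation}
since $\xi$ occurs in a solution of $\cS'$ and is followed there by another
letter.

Second, take $\ell=2$ in (d) and apply Lemma~\ref{lem:minsplit}. This gives:
\begin{equation}\label{eq:local}
\parbox{0.84\textwidth}{If a homomorphism $\psi$ on $X_p^*$ satisfies
$\psi(u)=\psi(u')$ for all \emph{legal} $u\sim u'$, then there is a refinement
$\sigma$ such that $\psi\sigma_p$ is constant on \emph{all} equivalence classes.}
\end{equation}

The next proposition removes any information that an automaton can keep in a
finite group.

\begin{prop}\label{prop2}
Let $p\in F$, and let $\varphi$ be a homomorphism from $X_p^*$ to a finite group.
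There is a refinement $\sigma$ such that $\varphi\sigma_p$ is trivial.
\end{prop}

\begin{proof}
We argue by induction on $p$, for all systems on $F$ at once. For old $p$, use
(T3) and Proposition~\ref{prop1}(a).

Let $p$ be new, and let $G$ be the image of $\varphi$, which is a subgroup. By
induction on $|G|$, it suffices to assume that $G\ne1$ and to find a refinement
$\sigma$ for which $\varphi\sigma_p$ is not onto $G$.

Let $R(u)=\{\varphi(u'):u'\sim u\}$. Then $R(uv)\supseteq R(u)R(v)$, so $|R(u)|$
does not decrease when $u$ is extended on either side. By Lemma~\ref{lem:rich},
there is a prefix $U$ of the $p$th stream of a solution such that $|R(U)|$ is
maximal among all legal words. Put $H=R(U)\varphi(U)^{-1}$, so that $1\in H$.

Suppose that $UvU$ is legal; such $v$ exist by Lemma~\ref{lem:rich}. With
$c=\varphi(Uv)$, we have
\[
R(UvU)\supseteq H\,(cHc^{-1})\,\varphi(UvU).
\]
By maximality, $H(cHc^{-1})$ has at most $|H|$ elements. It contains both $H$ and
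$cHc^{-1}$, so all three sets are equal. Therefore $H$ is a subgroup, and
\begin{equation}\label{eq:H}
\varphi(Uv)\text{ normalizes }H,\qquad R(UvU)=H\varphi(UvU).
\end{equation}

\subsubsection*{Case 1: $H=G$}
Take a refinement with prefix $U$. Since $R(U)=G$, we can replace the initial $U$
of each $\sigma_p(\xi)$ by an equivalent word so that the value of $\varphi$
becomes $1$. The remainders of these words are distinct, so
Lemma~\ref{lem:modify} applies.

\subsubsection*{Case 2: $H$ is not normal in $G$}
Take a refinement $\sigma$ with prefix $U$. By~\eqref{eq:return}
and~\eqref{eq:H}, $\varphi\sigma_p$ sends every legal letter into the normalizer
of $H$. By Proposition~\ref{prop1}(d), there is a further refinement $\tau$ such
that the words $\tau_p(\xi)$ contain only legal letters. The image of
$\varphi\sigma_p\tau_p$ then lies in that normalizer, which is a proper subgroup.

\subsubsection*{Case 3: $H$ is a proper normal subgroup of $G$}
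By Lemma~\ref{lem:rich}, every legal $u$ is a factor of some $v$ such that $UvU$
is legal. So~\eqref{eq:H} shows that $\varphi(u)$ and $\varphi(u')$ agree modulo
$H$ for all legal $u\sim u'$. By~\eqref{eq:local} and Lemma~\ref{lem:product},
after a refinement $\sigma$ the homomorphism induced by $\varphi\sigma_p$ into
$G/H$ has the form
\[
u\mapsto\gamma^{|u|}\prod_{q\prec p}\psi_q(\pi'_{pq}(u)).
\]
Apply the induction hypothesis to each $q\prec p$ in turn, and then apply
Proposition~\ref{prop1} with $m=|G|$. The composite refinement $\tau$ makes every
$\psi_q\tau_q$ trivial, and $|G|$ divides the length of the words $\tau_p(\xi)$.
So the image of $\varphi\sigma_p\tau_p$ lies in $H$.
\end{proof}

We can now replace an arbitrary transducer by a morphism. The use of words of
minimal rank below is standard in the theory of finite automata.

\begin{prop}\label{prop3}
Let $p\in F$, and let $T$ be a transducer with input alphabet $X_p$. There are a
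refinement $\sigma:\cS'\to\cS$, a word $w$ and a morphism $g$ such that
$T(\sigma_p(x'_p))=w\,g(x'_p)$ for every solution $x'$ of $\cS'$.
\end{prop}

\begin{proof}
Let $S$ be the set of states. The size of $S\cdot u$ does not increase when $u$
is extended on either side. So there is a prefix $U$ of the $p$th stream of a
solution for which $E=S\cdot U$ has the least size possible for a legal word.

Take a refinement $\alpha$ with prefix $U$. If $\alpha_p(\xi)=Uv$, put
$h(\xi)=vU$. Thus $\alpha_p(x)=U\,h(x)$ for every stream $x$. For a legal letter
$\xi$, the word $UvU$ is legal by~\eqref{eq:return}. Hence $E\cdot h(\xi)=E$, and
$h(\xi)$ induces a permutation $\varphi(\xi)$ of $E$. For the other letters, let
$\varphi(\xi)$ be the identity. By Proposition~\ref{prop2}, there is a further
refinement $\tau$ such that $\varphi\tau_p$ is trivial. Let $\sigma=\alpha\tau$.

On reading $U$, the transducer prints some word $w$ and enters a state $s\in E$.
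Let $g(\eta)$ be its output from $s$ on the word $h(\tau_p(\eta))$. If the letter
$\eta$ occurs in a solution, then all letters of $\tau_p(\eta)$ are legal, so
this word leads from $s$ back to $s$. The formula follows.
\end{proof}

The last proposition prevents any unwanted degree from appearing.

\begin{prop}\label{prop4}
Let $p\in F$, and let $g:X_p^*\to A^*$ be a morphism. There is a refinement
$\sigma:\cS'\to\cS$ such that, for every solution $x'$ of $\cS'$, one of the
following holds for $y=g(\sigma_p(x'_p))$:
\begin{enumerate}
\item $y$ is finite or ultimately periodic;
\item $y\le y_j$ for some old $j\le p$;
\item $y\equiv x'_q$ for some new $q\le p$ in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
We again argue by induction on $p$, for all systems on $F$. For old $p$, the
identity refinement works. Let $p$ be new.

\subsubsection*{Case 1: There are legal $u_0\sim u_1$ such that $g(u_0)$ and
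$g(u_1)$ are distinct and have the same length}
Take a refinement $\sigma$ with a prefix $U_0$ containing $u_0$. Obtain $U_1$
from $U_0$ by replacing one occurrence of $u_0$ with $u_1$. Write the letters of
$X'_p$ as $(\beta,d)$, where $\beta$ is the bit. If $\sigma_p(0,d)=U_0v_d$, put
$\sigma_p^*(\beta,d)=U_\beta v_d$. This map is injective, and
$\sigma_p^*(\beta,d)\sim\sigma_p(\beta,d)$. So Lemma~\ref{lem:modify} gives a
refinement $\sigma^*$. The morphism $g'=g\sigma_p^*$ has the property that
$g'(0,d)$ and $g'(1,d)$ are distinct and have the same length, for every $d$. In
particular, $1\le|g'(\xi)|\le C$ for some integer $C$ and all letters $\xi$.

Apply Proposition~\ref{prop1} to $\cS'$ with $m=C$ and $\varepsilon=1/C$. This
gives $\tau:\cS''\to\cS'$; let $N$ be the length of the words $\tau_p(\eta)$. For
each $\eta\in X''_p$, vary the bits of the first $N/C$ letters of $\tau_p(\eta)$.
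We get $2^{N/C}$ equivalent words. Their images under $g'$ have length at least
$N$ and have pairwise distinct prefixes of length $N$.

Since $|X''_p|\le2^{N/C}$, we can successively choose one of these words
$\tau_p^*(\eta)$ for each $\eta$, so that the words $g'(\tau^*_p(\eta))$ have
pairwise distinct prefixes of length $N$. Lemma~\ref{lem:modify} gives a
refinement $\tau^*$. By Proposition~\ref{prop:basic},
$g(\sigma^*_p\tau^*_p(x))\equiv x$ for every stream $x$ over $X''_p$. So (3)
holds for $\sigma^*\tau^*$, with $q=p$.

\subsubsection*{Case 2: Case 1 fails, but there are legal $u\sim u'$ with
$g(u)\ne g(u')$}
Let $\delta=g(u')g(u)^{-1}$, a nontrivial element of the free group on $A$. If
$uvu$ is legal, then $uvu'$ and $u'vu$ are legal and equivalent, and their images
have the same length. Since Case~1 fails, the images are equal. This says that
$g(uv)$ commutes with $\delta$.

Take a refinement whose prefix contains $u$. For every solution $x'$, the stream
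$\sigma_p(x'_p)$ has the form $w\,uv_1\,uv_2\cdots$, and each $uv_iu$ is legal.
The words $g(uv_i)$ lie in the centralizer of $\delta$, so they are powers of a
single word. Thus (1) holds.

\subsubsection*{Case 3: $g(u)=g(u')$ for all legal $u\sim u'$}
By~\eqref{eq:local}, there is a refinement $\sigma$ such that $g'=g\sigma_p$ is
constant on equivalence classes. If the values of $g'$ commute, then (1) holds.

Otherwise, apply Lemma~\ref{lem:product} to $g'$, with $\Gamma$ the free group on
$A$. Some $\psi_q$ must have two values that do not commute, and only the
identity commutes with both. So $\gamma$ and all the other $\psi_r$ are trivial,
and $g'=\psi_q\pi'_{pq}$.

For $\alpha\in X'_q$, some letter $\xi\in X'_p$ has $q$th coordinate $\alpha^n$,
where $n=n'_{pq}$. Then $\psi_q(\alpha)^n=g'(\xi)\in A^*$, so
$\psi_q(\alpha)\in A^*$. Hence $\psi_q$ is a morphism into $A^*$, and
$g'(x'_p)=\psi_q(x'_q)$ for every solution $x'$. Apply the induction hypothesis to
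$q$ and $\psi_q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ext} and~\ref{thm:main}}

We first prove Theorem~\ref{thm:ext}, assuming that there is a new element. By
local countability, we can list the elements that lie below or equal a new
element as $p_0,p_1,\dots$, allowing repetitions.

For each $f\in2^\omega$, we build a chain of refinements
$\cS_0\leftarrow\cS_1\leftarrow\cdots$. Every choice will depend only on the bits
of $f$ used so far. By compactness, there are solutions $x^k$ of the systems
$\cS_k$ such that $x^{k+1}$ maps to $x^k$ for all $k$. For new $p$, let $\cS_k$ be
the first system containing $p$, let $A_p$ be its alphabet for $p$, and put
$y_p=x^k_p$. Then $y_p\equiv x_p^i$ for all $i\ge k$. More generally, every
solution of a later system maps to a stream over $A_p$, which we call its
\emph{$p$-image}.

Once the new elements concerned have entered, we list the following requirements.
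\begin{itemize}
\item[$G_{p,\varphi}$:] The homomorphism $\varphi$, from some $(A_p^M)^*$ to a
finite group, is trivial on $B_N(y_p^{[M]})$ for some $N$.
\item[$I_{p,T}$:] $T(y_p)$ is finite, or satisfies the conclusion of
Theorem~\ref{thm:ext}\eqref{ext2}.
\item[$D_{p,q,T}$:] $T(y_p)\ne y_q$. Here $q$ is new and $q\not\le p$.
\end{itemize}
There are countably many, and we dovetail so that each is eventually treated.

\subsubsection*{Stage $0$}
Let $\cS_0$ be the empty system.

\subsubsection*{Stage $2k+1$}
Take a solution of $\cS_{2k}$ all of whose bits equal $f(k)$. Apply
Proposition~\ref{prop1} to it, with $F'=F\cup\{p_k\}$, $\ell=k+1$, $m=1$ and
$\varepsilon=1/(k+1)$.

\subsubsection*{Stage $2k+2$}
Treat the next requirement, if one is waiting; otherwise use the identity
refinement. Let $\rho:X_p\to A_p^L$ be the composite of the refinements so far.

For $G_{p,\varphi}$, first use Proposition~\ref{prop1}(a) to arrange that $M$
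divides $L$. Then $\varphi\rho$ is a homomorphism on $X_p^*$, and we apply
Proposition~\ref{prop2} to it.

For $I_{p,T}$, apply Proposition~\ref{prop3} to the transducer $T\circ\rho$, and
then apply Proposition~\ref{prop4} to the resulting morphism. Recall that an
ultimately periodic stream is below $y_0$.

For $D_{p,q,T}$, there is nothing to do if $T$ has finite output on the $p$-image
of every solution. Otherwise take a solution $x$ for which this output is
infinite. Change one bit in the pattern of $x_q$, keeping all other patterns.
Since $q\not\le p$, the resulting solution has the same $p$-image as $x$, but a
different $q$-image. For one of these two solutions, the output of $T$ on the
$p$-image differs from the $q$-image at some position. This difference depends
only on finite prefixes of the solution, and we preserve it by
Proposition~\ref{prop1}(b).

\subsubsection*{Verification}
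The odd stages ensure (T1) and (T2) for every new $p$, by
Proposition~\ref{prop1}(b) and~(c). The requirements $G$ ensure (T3), since a
homomorphism on $B_M(y_p)^*$ extends to $(A_p^M)^*$. So $y_p$ is tame.

If $q\prec p$, then in any system containing both elements we have
$y_q\equiv x^k_q=\pi_{pq}(x^k_p)\le x^k_p\equiv y_p$. This is~\eqref{ext1}. The
requirements $I$ give~\eqref{ext2}, and the requirements $D$ show that the new
degrees are distinct.

It remains to choose $f$. Suppose that $f$ and $f'$ first differ at $k$, and that
the new element $p$ entered before stage $2k+1$. The two constructions share
$\cS_0,\dots,\cS_{2k}$, but the first letters of their streams $x_p^{2k}$ have
different bits. Since refinements are injective, they produce different streams
$y_p$. Hence, for each new $p$, the map $f\mapsto y_p$ is finite-to-one, and only
finitely many alphabets $A_p$ arise. It follows that at most $|Z|+\aleph_0$ many
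$f$ put the degree of some new $y_p$ into $Z$. Any other $f$
gives~\eqref{ext3}. This proves Theorem~\ref{thm:ext}.
\medskip

Finally, let $P$ be a locally countable partial order with least element $0$ and
of size $\kappa\le2^{\aleph_0}$. Enumerate it as $\{r_\alpha:\alpha<\kappa\}$, and
for $\alpha\le\kappa$ put
\[
P_\alpha=\{0\}\cup\{p\in P: p\le r_\beta\text{ for some }\beta<\alpha\}.
\]
For $\alpha<\kappa$, we have $|P_\alpha|\le|\alpha|+\aleph_0<2^{\aleph_0}$. By
recursion on $\alpha$, we assign tame streams $y_p$, of pairwise distinct
degrees, to the elements of $P_\alpha$ so that
\begin{equation}\label{eq:final}
\{\mathbf d\in\cD:\mathbf d\le\deg(y_p)\}=\{\deg(y_q):q\le p\}
\qquad\text{for all }p\in P_\alpha.
\end{equation}
Begin with a constant stream $y_0$, and take unions at limits. At a successor
step, apply Theorem~\ref{thm:ext} to $P_{\alpha+1}$, with $P_\alpha$ as the set of
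old elements and $Z$ as the set of degrees already assigned. Clause~\eqref{ext3}
keeps the degrees distinct. Clauses~\eqref{ext1} and~\eqref{ext2}, together
with~\eqref{eq:final} for the old elements, give~\eqref{eq:final} for the new
ones.

The resulting map $p\mapsto\deg(y_p)$ is injective on $P_\kappa=P$ and
satisfies~\eqref{eq:final}. It is therefore an isomorphism from $P$ onto an
initial segment of $\cD$, which proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{EGHZ15}

\bibitem[AS86]{AS86}
U.~Abraham and R.~A. Shore, \emph{Initial segments of the degrees of size
$\aleph_1$}, Israel J. Math. \textbf{53} (1986), 1--51.

\bibitem[DLS26]{DLS26}
R.~G. Downey, S.~Lempp and I.~Scott, \emph{The theory of the Ziegler degrees},
arXiv preprint, July 2026.

\bibitem[EGHZ15]{EGHZ15}
J.~Endrullis, C.~Grabmayer, D.~Hendriks and H.~Zantema, \emph{The degree of
squares is an atom}, WORDS 2015, Lecture Notes in Comput. Sci. 9304, 109--121;
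extended version arXiv:1506.00884.

\bibitem[EHK11]{EHK11}
J.~Endrullis, D.~Hendriks and J.~W. Klop, \emph{Degrees of streams}, Integers
\textbf{11B} (2011), A6.

\bibitem[EKB20]{EKB20}
J.~Endrullis, J.~W. Klop and R.~Bakhshi, \emph{Transducer degrees: atoms, infima
and suprema}, Acta Inform. \textbf{57} (2020), 727--758.

\bibitem[EKKS18]{EKKS18}
J.~Endrullis, J.~Karhum\"aki, J.~W. Klop and A.~Saarela, \emph{Degrees of infinite
words, polynomials and atoms}, Internat. J. Found. Comput. Sci. \textbf{29}
(2018), 825--843.

\bibitem[Er75]{Er75}
Yu.~L. Ershov, \emph{The upper semilattice of numerations of a finite set},
Algebra and Logic \textbf{14} (1975).

\bibitem[GS83]{GS83}
M.~J. Groszek and T.~A. Slaman, \emph{Independence results on the global structure
of the Turing degrees}, Trans. Amer. Math. Soc. \textbf{277} (1983), 579--588.

\bibitem[JK69]{JK69}
K.~Jacobs and M.~Keane, \emph{0-1-sequences of Toeplitz type}, Z. Wahrsch. Verw.
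Gebiete \textbf{13} (1969), 123--131.

\bibitem[JLS]{JLS}
J.~Jacobsen-Grocott, S.~Lempp and I.~Scott, \emph{On the structure of the Ziegler
degrees}, preprint.

\bibitem[Ka21a]{Ka21a}
N.~Kaufmann, \emph{A diamond structure in the transducer hierarchy},
arXiv:2111.05481.

\bibitem[Ka21b]{Ka21b}
N.~Kaufmann, \emph{Classifying all degrees below $N^3$}, arXiv:2111.06505.

\bibitem[KS47]{KS47}
L.~Kalm\'ar and J.~Sur\'anyi, \emph{On the reduction of the decision problem.
Second paper. G\"odel prefix, a single binary predicate}, J. Symbolic Logic
\textbf{12} (1947), 65--73.

\bibitem[La68]{La68}
A.~H. Lachlan, \emph{Distributive initial segments of the degrees of
unsolvability}, Z. Math. Logik Grundlag. Math. \textbf{14} (1968), 457--472.

\bibitem[Le83]{Le83}
M.~Lerman, \emph{Degrees of Unsolvability}, Springer, 1983.

\bibitem[Ni96]{Ni96}
A.~Nies, \emph{Undecidable fragments of elementary theories}, Algebra Universalis
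\textbf{35} (1996), 8--33.

\bibitem[Pa75]{Pa75}
E.~A. Palyutin, \emph{Addendum to Yu.~L. Ershov's article ``The upper semilattice
of numerations of a finite set''}, Algebra and Logic \textbf{14} (1975).

\bibitem[Sp56]{Sp56}
C.~Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. (2)
\textbf{64} (1956), 581--592.

\end{thebibliography}

\end{document}
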